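\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=23mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title{\Large\textbf{POSETS WITH MANY COMPONENTS HAVE\\ AT MOST LINEAR SATURATION NUMBER}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced saturation number $\sat(n,\cP)$ of a finite poset $\cP$ is the least size of a maximal family of subsets of $[n]$ with no induced copy of $\cP$. It is conjectured to be $O(n)$ for every $\cP$, but the best general bound is a polynomial whose degree grows with $\cP$.

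We prove the conjecture for every poset with at least 12 connected components, with no restriction on the components. We also prove it for the disjoint union of 6 or more copies of an arbitrary poset.

The construction places pieces of one component on a hypergraph of large girth that is not 2-colourable, and stacks the other components along two opposite chains. It can fail only if almost all the other components are, in a precise sense, simpler than the chosen one. This cannot happen for every choice.
\end{abstract}

\section{Introduction}

A poset $\cP$ \emph{embeds} in a poset $\mathcal Q$ if there is an injection $f:\cP\to\mathcal Q$ such that $x\le y$ exactly when $f(x)\le f(y)$. The image of $f$ is an \emph{induced copy} of $\cP$. We order the subsets of $[n]=\{1,\dots,n\}$ by inclusion. A family of such sets is \emph{$\cP$-free} if it has no induced copy of $\cP$, and \emph{$\cP$-saturated} if it is maximal with this property. We write $\sat(n,\cP)$ for the least size of a $\cP$-saturated family. Throughout, posets are finite, and copies and subposets are induced.

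This parameter was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Improving on work of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh}, Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} proved that an unbounded saturation number is eventually at least $2\sqrt n$. It was widely expected that every saturation number is bounded or linear. Ivan and Jaffe confirmed this for posets on at most 4 points \cite{four}, and then found a 5-point poset whose saturation number is $\Theta(\sqrt n)$ \cite{false}. The upper half of the prediction survives, and it is the first of the two main open problems listed in \cite{false}.

\begin{conjecture}[see \cite{polynomial,gluing}]\label{conj}
Every poset $\cP$ satisfies $\sat(n,\cP)=O(n)$.
\end{conjecture}

Bastide, Groenland, Ivan and Johnston \cite{polynomial} proved a polynomial upper bound, which has since been lowered to $O(n^{|\cP|-1})$ \cite{cubewidth,embeddings}. Linear bounds have been obtained for posets of particular shapes, such as antichains \cite{ferrara} and complete multipartite posets \cite{gluing,sums}.

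Our subject is disconnected posets. Two subposets are \emph{unrelated} if every element of one is incomparable to every element of the other. The \emph{components} of a poset are those of its comparability graph. We write $A+B$ for the union of unrelated copies of $A$ and $B$, and $kA$ for the union of $k$ unrelated copies of $A$. This operation behaves erratically: if $C_2$ is the 2-point chain, then $C_2$ and $3C_2$ have bounded saturation number, while $2C_2$ has linear saturation number \cite{keszegh}. The closest earlier result to ours is due to Ivan and Jaffe \cite{gluing}, who proved Conjecture~\ref{conj} when $\cP$ consists of an isolated point and a poset with a least and a greatest element.

In this paper we prove Conjecture~\ref{conj} for \emph{every poset with at least 12 components} (Theorem~\ref{main}), and for $k\cP$ whenever $k\ge6$ and $\cP$ is arbitrary (Corollary~\ref{six}). Antichains show that the order of growth cannot be improved. We do not settle the conjecture in full.

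The strategy is as follows. It is enough to find a $\cP$-free family of linear size to which only $O(n)$ sets can be added without creating $\cP$. We single out one component $R$ and divide the others into two groups. Copies of the first group are stacked along initial segments of $[n]$, and copies of the second in the opposite direction. The idea of stacking copies along one chain comes from the proof in \cite{gluing} just mentioned. All but $O(n)$ sets $X$ are unrelated to a copy of each group, so it remains to supply a copy of $R$ through $X$. Where $X$ is dense we can place part of $R$ below it, and where $X$ is sparse we can place part of $R$ above it. A hypergraph that is not 2-colourable guarantees one of the two. The modules of $R$ tell us how to pass gradually from the first extreme to the second. Finally, large girth makes any accidental copy of $\cP$ so rigid that we can avoid it by choosing $R$ well.

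Section 2 collects the tools. Section 3 builds the family and shows that few sets can be added to it. Section 4 analyses the copies of $\cP$ that it might contain, and Section 5 makes the choice of $R$.

\section{Preliminaries}

Taking complements shows that a poset and its dual have the same saturation number. A poset is a \emph{linear sum} if it can be partitioned into two non-empty parts, one entirely below the other. In a linear sum, every minimal element is below every maximal element. We write $\lambda(A)$ for the size of the largest component of $A$, with $\lambda(\emptyset)=0$.

A \emph{module} of a poset is a non-empty subset $M$ such that each element outside $M$ is above all of $M$, below all of $M$, or incomparable to all of $M$ (see \cite{gallai}). It is \emph{proper} if it is not the whole poset. We use the following immediate facts freely. The union and the intersection of two intersecting modules are modules. So are the components of a module and the modules of a module. A non-empty intersection of a module with a subposet is a module of that subposet.

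An \emph{upper module} is a connected module that contains a maximal element of the poset. No outside element lies above it, and we call the set of outside elements below it its \emph{base}. Dually we define a \emph{lower module} and its \emph{roof}.

\begin{lemma}\label{modules}
Let $R$ be connected, with an upper module $U$ and a lower module $D$.
\begin{enumerate}
\item[(i)] If two proper modules $M,M'$ cover $R$, then $M$ is entirely above or entirely below $R\setminus M$. In particular, $R$ is a linear sum.
\item[(ii)] If $U$ and $D$ meet, then they cover $R$.
\item[(iii)] If $U$ and $D$ are disjoint and $R$ is a linear sum, then $D$ is entirely below $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $q\in M\setminus M'$. The elements of $R\setminus M$ lie in $M'$, so they all relate in the same way to $q$, and hence to $M$. As $R$ is connected, this relation is not incomparability. For (ii), $U\cup D$ is a module with nothing above or below it, so it equals $R$. For (iii), a minimal element of $R$ in $D$ is below a maximal element of $R$ in $U$, and both sets are modules.
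\end{proof}

We next define three senses in which one connected poset can be simpler than another. Let $\tau^+(R)$ be the number of elements of $R$ that lie in no proper lower module, and $\tau^-(R)$ the number that lie in no proper upper module. For a poset $N$ with at least two elements, let $p(N)$ be the least number of parts in a partition of $N$ into proper modules of $N$. For connected posets $R$ and $Q$ we write
\begin{itemize}
\item $R\to_1Q$ if $\tau^+(Q)<\tau^+(R)$;
\item $R\to_2Q$ if $\tau^-(Q)<\tau^-(R)$;
\item $R\to_3Q$ if there are a connected subposet $N$ of $R$ with $|N|\ge2$, and a partition of $Q$ into fewer than $p(N)$ modules, such that every component of every part embeds in $R$ and has fewer than $|N|$ elements.
\end{itemize}
Passing to duals exchanges $\to_1$ and $\to_2$, and preserves $\to_3$.

\begin{lemma}\label{asym}
For each $s\in\{1,2,3\}$, we cannot have both $R\to_sQ$ and $Q\to_sR$. In particular, $R\to_sR$ never holds.
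\end{lemma}

\begin{proof}
Only $s=3$ needs an argument. Let $N\subseteq R$ and $N'\subseteq Q$ be the two witnesses, and assume that $p(N)\le p(N')$. Both partitions have fewer than $p(N')$ parts, so any copy of $N'$ in $Q$ or in $R$ lies within one part, and thus within one component of that part. Applying this in $Q$ shows that $N'$ embeds in $R$. Applying it in $R$ then gives $|N'|<|N'|$, a contradiction.
\end{proof}

We also need a cancellation rule.

\begin{lemma}\label{cancel}
If $K+Q$ embeds in $K+W$, then $Q$ embeds in $W$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the embedding. It sends each connected set wholly into $K$ or wholly into $W$. To each component of $Q$ apply $\varphi$ once, and then again for as long as the image lies in $K$. This stops, since $\varphi$ is injective and $K$ is finite. It remains to check that the final images are unrelated. Suppose that $q,q'$ lie in different components, and that their final images $\varphi^a(q),\varphi^b(q')$ are comparable, where $a\le b$. Then $q$ is comparable to $\varphi^{b-a}(q')$ in $K+Q$. But this element is $q'$ or lies in $K$, a contradiction.
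\end{proof}

Our only outside ingredient is the theorem of Erd\H{o}s and Hajnal \cite{EH} that, for every $s\ge2$, there are finite $s$-uniform hypergraphs of arbitrarily large girth and chromatic number.

\begin{lemma}\label{supports}
For every $r\ge1$ there are a finite set $V$ and two families of $2r$-subsets of $V$, called lower and upper supports, with the following properties.
\begin{enumerate}
\item[(i)] Every $X\subseteq V$ contains a lower support or is disjoint from an upper support.
\item[(ii)] The incidence graph between points and supports has no cycle of length at most 12. In particular, two supports share at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $4r$-uniform hypergraph of girth greater than 6 that is not 2-colourable, and cut each edge into a lower half and an upper half. Then (i) is clear. A cycle in the new incidence graph gives a closed trail of the same length in the old one, which proves (ii).
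\end{proof}

\section{The construction}

In this section and the next, $\cP$ has $k\ge6$ components. Let $\cP_2$ be the union of two largest ones, and call the other $k-2$ components \emph{ordinary}. Fix an ordinary component $R$ that is \emph{minimal}, meaning that no component of $\cP$ embeds in a proper subposet of $R$. Write $\cP=R+\cP_1+\cP_2$.

If $R$ is not a linear sum, then by passing to the dual of $\cP$ if necessary we assume that
\begin{equation}\label{normal}
\text{each proper lower module of $R$ is at most as large as some proper upper module.}
\end{equation}

We first describe the positions that a new set may take in $R$. A \emph{split} is a partition $R=G\cup\{x\}\cup H$, with \emph{cores} $G^\circ\subseteq G$ and $H^\circ\subseteq H$, that arises in one of two ways.
\begin{itemize}
\item From an upper module $M$: here $x$ is minimal in $M$, $H=H^\circ=M\setminus\{x\}$, $G=R\setminus M$, and $G^\circ$ is the base of $M$.
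\item From a lower module $M$: here $x$ is maximal in $M$, $G=G^\circ=M\setminus\{x\}$, $H=R\setminus M$, and $H^\circ$ is the roof of $M$.
\end{itemize}
In both cases $G^\circ$ is entirely below $H^\circ$, and there are no other relations between $G$ and $H$. The elements below $x$ lie in $G^\circ$, and those above $x$ lie in $H^\circ$.

Call a pair $(a,b)$ of non-negative integers \emph{good} if one of the following holds.
\begin{itemize}
\item $R$ has an upper module with at most $b+1$ elements whose base has $\lambda\le a$.
\item $R$ is a linear sum, and it has a lower module with at most $a+1$ elements whose roof has $\lambda\le b$.
\end{itemize}
A single maximal element and $R$ itself are both upper modules. Hence the coordinatewise minimal good pairs can be listed as $(a_1,b_1),\dots,(a_t,b_t)$, where
\[a_1>\dots>a_t=0\quad\text{and}\quad 0=b_1<\dots<b_t.\]
For each $i$ fix a module witnessing that $(a_i,b_i)$ is good, and a split $(G_i,x_i,H_i)$ arising from it. Then $\lambda(G_i^\circ)\le a_i$ and $\lambda(H_i^\circ)\le b_i$. As $R$ is connected, $H_1=G_t=\emptyset$. We add a split numbered $0$, arising from the upper module formed by one maximal element, and a split numbered $t+1$, arising from the lower module formed by one minimal element. Thus $H_0=G_{t+1}=\emptyset$.

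\begin{lemma}\label{step}
Let $2\le i\le t$. If $U$ is an upper module of $R$ with $|U|\le|H_i|$, then its base has $\lambda\ge a_{i-1}$. If $R$ is a linear sum and $D$ is a lower module with $|D|\le|G_{i-1}|$, then its roof has $\lambda\ge b_i$.
\end{lemma}

\begin{proof}
We first show that $|U|\le b_i$. This is clear if split $i$ arises from an upper module. Otherwise $R$ is a linear sum and $H_i=R\setminus M$ for a lower module $M$. As $|U|+|M|\le|R|$, Lemma~\ref{modules}(ii) shows that $U$ and $M$ are disjoint. By Lemma~\ref{modules}(iii), $U$ is a connected subset of the roof of $M$, so $|U|\le b_i$.

If the base of $U$ had $\lambda<a_{i-1}$, then $(a_{i-1}-1,b_i-1)$ would be good. But no pair in our list is coordinatewise at most this one. The second statement is dual.
\end{proof}

We now lay out the ground set. A \emph{zone} is an interval divided into consecutive parts
\[W_0,\ S_1,\ W_1,\ \dots,\ S_{t+1},\ W_{t+1}.\]
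The $W_i$ are \emph{gaps}, and each has $|\cP|+1$ points. The $S_i$ are \emph{stages}. The stage $S_1$ contains a single lower support $B$, and $S_{t+1}$ contains a single upper support $C$, both of size $2|R|$. For $2\le i\le t$, the stage $S_i$ contains disjoint copies of the system of Lemma~\ref{supports} with $r=|R|$, one for each pair $(\beta,\gamma)\in B\times C$. Each stage also has $|R|$ spare points for each of its supports. The size $L$ of a zone does not depend on $n$.

For $n\ge L+2$, divide $[n]$ into the point $1$, then $\lfloor(n-2)/L\rfloor$ zones, and then a non-empty remainder. The \emph{first order} on all these parts is the natural one. The \emph{second order} begins with the remainder, runs through the zones from last to first, and ends with the point $1$. \emph{Inside each zone the two orders agree.} Words such as `before' refer to the first order unless we say otherwise.

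For a gap $W$ and $j\in\{1,2\}$, let $I_j(W)$ be the union of the parts before $W$ in the $j$th order. Take a copy of $\cP_j$ among the non-empty proper subsets of $W$, and add $I_j(W)$ to each of its sets. We call the result the \emph{block} $\cK_j(W)$. The blocks with a given $j$ form the \emph{$j$th chain}.

On each lower support in a stage $S_i$ we build a copy of $G_{i-1}$, called a \emph{lower gadget}. Give the elements of $G_{i-1}$ disjoint \emph{labels}: two points of the support for each element below $x_{i-1}$, and one of the support's spare points for each other element. The \emph{code} $T_y$ of $y$ is the union of the labels of the elements $y'\le y$. We represent $y$ by
\[
\begin{cases}
T_y&\text{if }y<x_{i-1},\\
T_y\cup\{\beta\}&\text{if }y\in G_{i-1}^\circ\text{ and }y\not<x_{i-1},\\
T_y\cup I_1(W_{i-1})&\text{if }y\notin G_{i-1}^\circ.
\end{cases}
\]
Here $(\beta,\gamma)$ indexes the system containing the support. The second case does not arise in $S_1$.

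Similarly, on each upper support in $S_i$ we build a copy of $H_i$, called an \emph{upper gadget}. Elements above $x_i$ are labelled by two points of the support, and the others by one spare point. The code $T_y$ is the union of the labels of the elements $y'\ge y$, and we represent $y$ by
\[
\begin{cases}
[n]\setminus T_y&\text{if }y>x_i,\\
{[n]}\setminus(T_y\cup\{\gamma\})&\text{if }y\in H_i^\circ\text{ and }y\not>x_i,\\
(I_1(W_i)\cup W_i)\setminus T_y&\text{if }y\notin H_i^\circ.
\end{cases}
\]
The second case does not arise in $S_{t+1}$. No gadget uses both its second and its third case, so the gadgets are indeed copies of $G_{i-1}$ and $H_i$.

Let $\cF_R$ be the union of all blocks and gadgets. Clearly $|\cF_R|=O(n)$. A set of a lower or upper gadget is a \emph{lower} or \emph{upper set}, and it \emph{lies in} the stage of its gadget. Lower sets that represent core elements are \emph{small}, and upper sets that represent core elements are \emph{large}. The sets in the two third cases are \emph{tied} to the gap that appears in their definition. Each split has non-core elements on at most one side, so the sets tied to a given gap are all lower or all upper.

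Small sets contain neither $1$ nor $n$, and large sets contain both. Tied sets and members of the first chain contain $1$ but not $n$, while members of the second chain contain $n$ but not $1$. The following properties can now be read off.
\begin{enumerate}
\item[(F1)] Two sets from different gadgets are incomparable if both are small, if both are large, or if they lie in one stage and are both lower or both upper.
\item[(F2)] A small set is contained in every large set of another stage. Within one stage, no upper set is contained in a lower set, and a lower set is contained in an upper set exactly when their codes are disjoint.
\item[(F3)] A small or tied set is contained in every large or tied set of a later stage.
\item[(F4)] A small set is below $\cK_j(W)$ if its stage is before $W$ in the $j$th order, and unrelated to it otherwise. A large set is above $\cK_j(W)$ if its stage is after $W$ in the $j$th order, and unrelated to it otherwise. A set tied to $W$ is unrelated to $\cK_1(W)$ and to the second chain, and is above or below every other block of the first chain.
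\item[(F5)] The two chains are unrelated, and of two blocks in one chain, one is entirely below the other.
\end{enumerate}
For (F1), note that a label is never contained in the code of a set from another gadget, even after adding $\beta$ or $\gamma$. For (F2), note that every large set contains $S_1$, and every small set misses $S_{t+1}$. For (F3), the only possible exception would be an upper set and a lower set tied to the same gap, which we have excluded.

By (F4) and (F5), every block $\cK$ is a module of $\cF_R$. We write $\cK^\perp$ for the family of members of $\cF_R$ unrelated to $\cK$. A subfamily of $\cF_R$ isomorphic to a component of $\cP$ will be called a \emph{piece}. Since $R$ is minimal, no piece lies inside a single gadget.

\begin{lemma}\label{window}
The gadget sets in $\cK_1(W)^\perp$ are the small sets in stages after $W$, the large sets in stages before $W$, and the sets tied to $W$. Two of them from different gadgets are comparable exactly when one is small and the other is large. Consequently, they do not contain two unrelated pieces.
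\end{lemma}

\begin{proof}
The list follows from (F4). By (F1) and (F2), we need only compare a tied set $Y$ with a small or large set $Z$ from another gadget. If $Z$ is small, then $1\in Y\setminus Z$, and the label of $Z$ has a point outside $Y$. If $Z$ is large, then $n\in Z\setminus Y$, and the label of $Z$ has a point in $Y$. So they are incomparable. Hence every piece among these sets has a small set and a large set, and any two such pieces are related.
\end{proof}

\begin{proposition}\label{blocking}
If $\cF_R$ is $\cP$-free, then $\sat(n,\cP)\le|\cF_R|+4^{L+1}n$.
\end{proposition}

\begin{proof}
Say that $X$ is \emph{trivial} on a set if it contains that set or is disjoint from it. Suppose that, for some zone, $X$ is trivial neither on the points before the zone nor on the points after it. We find a copy of $\cP$ in $\cF_R\cup\{X\}$ using this zone.

We first choose an index $i$. If $B\subseteq X$, take $i=0$. Otherwise, if $C\cap X=\emptyset$, take $i=t+1$. In the remaining case fix $\beta\in B\setminus X$ and $\gamma\in C\cap X$, and consider only the systems indexed by $(\beta,\gamma)$. Let $i\in[t-1]$ be least such that $X$ contains a lower support in $S_{i+1}$, and take $i=t$ if there is none. By Lemma~\ref{supports}(i), in every case $X$ contains a lower support in $S_{i+1}$ unless $G_i=\emptyset$, and is disjoint from an upper support in $S_i$ unless $H_i=\emptyset$.

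Take the gadgets on these supports. By Lemma~\ref{window} they form a copy of $R\setminus\{x_i\}$. The set $X$ is above the sets representing elements below $x_i$, and below those representing elements above $x_i$. It is incomparable to the other small and large sets of these gadgets, because $\beta\notin X$ and $\gamma\in X$. By the choice of the zone, it is also incomparable to their tied sets and to the members of $\cK_1(W_i)$ and $\cK_2(W_i)$. Thus $X$ completes a copy of $R$. By (F4) and (F5), this copy and the two blocks form $\cP$.

It remains to count the sets $X$ for which there is no such zone. Take the last zone before which $X$ is trivial; the first zone has this property. If there is a next zone, then $X$ is trivial after it. So $X$ is determined by a zone, two bits, and its intersection with at most $2L$ consecutive points. This gives at most $4^{L+1}n$ sets, and only these can be added when $\cF_R$ is extended to a saturated family.
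\end{proof}

\section{Copies of $\cP$ in the construction}

We first show that a copy of $\cP$ in $\cF_R$ can be taken to lie almost entirely in one stage.

\begin{lemma}\label{double}
For any gaps $W$ and $W'$, the family $\cK_1(W)^\perp\cap\cK_2(W')^\perp$ contains no copy of $R$.
\end{lemma}

\begin{proof}
Such a copy consists of gadget sets, and by Lemma~\ref{window} it has both small and large sets. By (F4), the stage of each of its large sets is before the stage of each of its small sets in both orders. The orders disagree on different zones, so all these stages lie in one zone, in which $W=W_i$ for some $1\le i\le t$.

The small sets come from cores $G_j^\circ$ with $j\ge i$, and the large sets from cores $H_j^\circ$ with $j\le i$. By (F1), the small sets of the copy have $\lambda\le a_i$, and its large sets have $\lambda\le b_i$.

Suppose that split $i$ arises from an upper module. Then no upper set is tied to $W$. By Lemma~\ref{window}, a component of the large sets is an upper module of the copy, and its base consists of the small sets. Hence $(a_i,b_i-1)$ is good, contradicting minimality. If split $i$ arises from a lower module, then $R$ is a linear sum, and the dual argument shows that $(a_i-1,b_i)$ is good, again a contradiction.
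\end{proof}

\begin{lemma}\label{local}
Given at least three pairwise unrelated pieces made of gadget sets, there is a stage $S$ that contains all but at most one of them. Moreover, each of their sets outside $S$ is small or large.
\end{lemma}

\begin{proof}
By (F1), no piece consists only of small sets or only of large sets. For the $j$th piece, let $l_j$ be the earliest stage of a small or tied set, and $h_j$ the latest stage of a large or tied set. By (F3), $h_j\le l_{j'}$ whenever $j\ne j'$.

If $h_j<l_j$, then the $j$th piece has no tied set. Were this so for two indices $j,j'$, then (F2) would give $l_j=h_{j'}<l_{j'}=h_j$, a contradiction. So we may assume that $l_1\le h_1$ and $l_2\le h_2$. Then $l_1\le h_1\le l_2\le h_2\le l_1$, and all four are the same stage $S$. It follows that each set of the pieces outside $S$ is a small set after $S$ or a large set before $S$.

Suppose that a piece has small sets after $S$. These are incomparable to the small and tied sets in $S$, so by connectedness the piece has a large set. In the same way, a piece with a large set before $S$ has a small set. Thus a piece not contained in $S$ has both a small and a large set, one of which is outside $S$. By (F2), two such pieces would be related.
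\end{proof}

\begin{lemma}\label{stage}
If $\cF_R$ is not $\cP$-free, then there are a copy of $\cP$ and a stage $S$ with the following properties.
\begin{enumerate}
\item[(i)] At least three components of the copy lie in $S$, including all but at most two of the ordinary ones.
\item[(ii)] If the components lying in $S$ have between them a small set and a large set, then the whole copy lies in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blocks are modules, and those in one chain are linearly ordered. This has two consequences for pairwise unrelated pieces. If two of them meet the same chain, then both lie inside one block. If one of them meets a block $\cK$, then each of the others lies inside $\cK$ or inside $\cK^\perp$.

We first show that no component of a copy of $\cP$ lies inside a block $\cK$ of the first chain. Otherwise the copy lies in $\cK\cup\cK^\perp$, so by Lemma~\ref{cancel}, $\cK^\perp$ contains $R+\cP_2$. By Lemma~\ref{window}, at least two of these three pieces meet the second chain, so they lie inside a block $\cK'$. A second application of Lemma~\ref{cancel} gives a copy of $R$ in $\cK^\perp\cap\cK'^\perp$, contradicting Lemma~\ref{double}.

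Now take a copy of $\cP$. If two of its components meet the second chain, then they lie inside a block $\cK'$. By Lemma~\ref{cancel} we may then replace the copy by one in which $\cP_2$ is $\cK'$ and all ordinary components lie in $\cK'^\perp$. So in any case at least four components avoid the second chain, including all but at most one of the ordinary ones.

None of these meets a block $\cK$ of the first chain, as the others would then lie in $\cK^\perp$, contradicting Lemma~\ref{window}. So they are made of gadget sets, and Lemma~\ref{local} gives (i).

For (ii), take a small set and a large set in $S$. By (F4), every member of the second chain is comparable to one of them. By (F2), so is every small or large set outside $S$. Hence no component can fail to lie in $S$.
\end{proof}

The next lemma is where we need large girth.

\begin{lemma}\label{centre}
Let $\cC_1,\dots,\cC_m$ be pairwise unrelated pieces in one stage, where $m\ge3$. Then each has both lower and upper sets. Moreover, either all their lower sets belong to one gadget, or all their upper sets do.
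\end{lemma}

\begin{proof}
By (F1) and (F2), each $\cC_j$ has a lower set $Y_j$ contained in an upper set $Z_j$. Let $e_j$ and $f_j$ be their supports. For distinct $i,j\le3$ we have $Y_i\not\subseteq Z_j$, so there is a point $v_{ij}\in e_i\cap f_j$ with $v_{ij}\in Y_i\setminus Z_j$. As $v_{jl}\in Y_j\subseteq Z_j$, we always have
\begin{equation}\label{distinct}
v_{ij}\ne v_{jl}.
\end{equation}
Consider the following three walks in the incidence graph:
\[v_{12},f_2,v_{32},e_3,v_{31};\qquad v_{31},f_1,v_{21},e_2,v_{23};\qquad v_{23},f_3,v_{13},e_1,v_{12}.\]
They use at most 12 edges, so their union is a tree. They join three vertices of this tree in pairs, so they have a common vertex. By \eqref{distinct}, this vertex is none of $v_{12},v_{23},v_{31}$. It is no other point either, as $v_{32}\ne v_{21}$. Hence it is a support, and $e_1=e_2=e_3$ or $f_1=f_2=f_3$.

The two cases are symmetric, so suppose that $e_1=e_2=e_3=e$. By \eqref{distinct}, the supports $f_1,f_2,f_3$ meet $e$ in three distinct points. Any lower set of any $\cC_j$ is incomparable to at least two of $Z_1,Z_2,Z_3$, so its support meets two of $f_1,f_2,f_3$. If this support were not $e$, we would have a cycle of length at most 8.
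\end{proof}

We can now say what a failure of the construction implies about the components.

\begin{proposition}\label{failure}
For each ordinary component $Q$, let $Q^*$ be a component of $\cP$ that embeds in $Q$. If $\cF_R$ is not $\cP$-free, then there is $s\in\{1,2,3\}$ such that $R\to_sQ^*$ for all but at most two ordinary components $Q$.
\end{proposition}

\begin{proof}
Take the copy and the stage $S=S_i$ given by Lemma~\ref{stage}. List the components lying in $S$, and replace each ordinary one $Q$ by a copy of $Q^*$ inside it. This gives pairwise unrelated pieces $\cC_1,\dots,\cC_m$ with $m\ge3$. We must find $s$ such that $R\to_s\cC_j$ for all $j$. As $S$ has both lower and upper sets, $2\le i\le t$.

By Lemma~\ref{centre}, one gadget holds all the lower sets or all the upper sets. We call it the \emph{centre}. We set up notation for a lower centre. The notation and the two claims below have exact duals for an upper centre.

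Identify the centre with $G_{i-1}\subseteq R$, and let $A_j\subseteq G_{i-1}$ consist of the lower sets of $\cC_j$. The components of $\cC_j\setminus A_j$ are the \emph{leaves} of $\cC_j$. By (F1), each leaf lies in one upper gadget, so it embeds in $H_i$.

The support of a leaf of $\cC_j$ shares at most one point with the support of the centre. By (F2), there is such a point, and it is in the code of every set of the leaf and of every element of $A_{j'}$ for $j'\ne j$. It belongs to the label of some $z<x_{i-1}$, which we call the \emph{marker} of the leaf. Thus $z$ is below all of $A_{j'}$ for every $j'\ne j$, and the leaf is entirely above those elements of $A_j$ that are not above $z$, and unrelated to the rest. In particular, each leaf is a proper upper module of $\cC_j$. As $\cC_j$ is connected, $z$ is not below all of $A_j$.

Let $\Omega\subseteq G_{i-1}$ consist of all the $A_j$ and all the markers. As $m\ge3$, it is connected. Let $N$ be the smallest module of $R$ containing $\Omega$. Then $N$ is connected, and $|A_j|<|\Omega|\le|N|$ for every $j$.

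\begin{claim}\label{all}
If a module $M$ of $R$ contains a marker and meets some $A_j$, then $\Omega\subseteq M$.
\end{claim}

\begin{proof}
Say that the marker comes from $\cC_1$. For $j\ne1$, an element of $A_j\setminus M$ would be above all of $M$. As the sets $A_j$ are unrelated, $A_j\subseteq M$ whenever $j\ne1$ and $M$ meets some $A_{j'}$ with $j'\ne j$. Since $m\ge3$, using this twice gives $A_2\cup\dots\cup A_m\subseteq M$. A marker of $\cC_2$ is below $A_3$ but not below all of $A_2$, so it lies in $M$. The same argument then gives $A_1\subseteq M$. Now every marker is below some but not all elements of $M$, so it lies in $M$.
\end{proof}

\begin{claim}\label{count}
If every leaf has fewer than $|N|$ elements, then $R\to_3\cC_j$ for all $j$.
\end{claim}

\begin{proof}
By symmetry take $j=1$. Partition $N$ into $p(N)$ proper modules. No part contains $\Omega$, so by Claim~\ref{all} no part both contains a marker and meets some $A_j$.

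From each part $M$ that meets $A_1$, form the set $A_1\cap M$. From each part $M$ that contains markers of $\cC_1$, form the union of the leaves of $\cC_1$ with marker in $M$. These sets partition $\cC_1$. They are modules of $\cC_1$, because whether a marker is below an element of $A_1$ depends only on the two parts involved. Their components embed in $R$ and have fewer than $|N|$ elements.

It remains to find a part that gave no set. Let $M$ be a part that meets $A_2$, so that it contains no marker. Every marker of $\cC_1$ is below $A_2$, and hence below $M$. Every element of $A_1\setminus M$ is unrelated to $A_2$, and hence to $M$. So $A_1\cap M$ is unrelated to the rest of $\cC_1$, and by connectedness it is empty.
\end{proof}

We may therefore assume that some leaf has at least $|N|$ elements. In particular, $N\ne R$.

\medskip
\noindent\textbf{Case 1.} The centre is a lower gadget.

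Here $|N|\le|H_i|$. We first show that $\Omega\subseteq G_{i-1}^\circ$. If not, then split $i-1$ arises from an upper module $M$ with base $G_{i-1}^\circ$. Let $z$ be a marker, so $z\in N\cap G_{i-1}^\circ$. An element of $M\setminus N$ would be above $z$, and hence above all of $\Omega$, which would put $\Omega$ inside the base of $M$. So $M\subseteq N$, and $N$ is an upper module. The base of $N$ together with $z$ is a connected subset of the base of $M$. Hence the base of $N$ has fewer than $a_{i-1}$ elements, contradicting Lemma~\ref{step}.

Thus $\Omega$ is a connected subset of $G_{i-1}^\circ$. So each $A_j$ consists of small sets, and $|A_j|<a_{i-1}$.

Suppose that some leaf has a large set. By Lemma~\ref{stage}(ii) the whole copy of $\cP$ lies in $S$. Since $R$ is minimal, $R^*$ is isomorphic to $R$, and therefore so is some $\cC_j$. A leaf of $\cC_j$ then gives an upper module of $R$ with at most $|H_i|$ elements, whose base has at most $|A_j|<a_{i-1}$ elements. This contradicts Lemma~\ref{step}.

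So every leaf represents a subset of $H_i\setminus H_i^\circ$. Hence $R$ is a linear sum, split $i$ arises from a proper lower module $D$, and the elements of $H_i\setminus H_i^\circ$ are unrelated to $D$. A proper upper module containing such an element could neither meet $D$, by Lemma~\ref{modules}(i) and (ii), nor be disjoint from $D$, by Lemma~\ref{modules}(iii). Therefore, for every $j$,
\[\tau^-(\cC_j)\le|A_j|<|N|\le|H_i\setminus H_i^\circ|\le\tau^-(R),\]
and $R\to_2\cC_j$.

\medskip
\noindent\textbf{Case 2.} The centre is an upper gadget, and $R$ is a linear sum.

The dual of the argument in Case 1, with the second half of Lemma~\ref{step}, gives $R\to_1\cC_j$ for all $j$.

\medskip
\noindent\textbf{Case 3.} The centre is an upper gadget, and $R$ is not a linear sum.

The leaves are now proper lower modules, so $\tau^+(\cC_j)<|N|$ for all $j$. It is enough to show that $|N|\le\tau^+(R)$. This is clear if $N$ meets no proper lower module of $R$. If it meets one, say $D$, then $N\cup D$ is a lower module, and it is proper by Lemma~\ref{modules}(i). By \eqref{normal} there is a proper upper module $U$ with $|U|\ge|N|$. By Lemma~\ref{modules}(i) and (ii), $U$ meets no proper lower module. So $|N|\le|U|\le\tau^+(R)$, and $R\to_1\cC_j$ for all $j$.
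\end{proof}

\section{Proof of the main theorem}

All that is left is to choose $R$. For some choices we built $\cF_R$ for the dual of $\cP$, and in that case we now replace its sets by their complements. Propositions~\ref{blocking} and~\ref{failure} remain valid, as duality only exchanges $\to_1$ and $\to_2$.

\begin{theorem}\label{main}
If $\cP$ has at least 12 components, then $\sat(n,\cP)=O(n)$.
\end{theorem}

\begin{proof}
Let $Q_1,\dots,Q_{k-2}$ be the ordinary components, so there are at least ten. For each $j$, let $R_j$ be a smallest ordinary component that embeds in $Q_j$. A component with fewer elements than $R_j$ is ordinary, so $R_j$ is minimal. Let $n$ be large enough for all the families $\cF_{R_j}$ to be defined. By Proposition~\ref{blocking}, it suffices to show that one of them is $\cP$-free.

Suppose that none is. Apply Proposition~\ref{failure} with $Q_l^*=R_l$. For each $j$ we obtain $s_j\in\{1,2,3\}$ such that $R_j\to_{s_j}R_l$ for all but at most two indices $l$. By Lemma~\ref{asym}, one of the exceptions is $l=j$.

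Among ten indices, some four have the same value $s$ of $s_j$. Each of these four indices $j$ satisfies $R_j\to_sR_l$ for at least two of the other three indices $l$. This gives at least 8 ordered pairs, while there are only 6 unordered pairs. So $R_j\to_sR_l$ and $R_l\to_sR_j$ for some $j$ and $l$, contradicting Lemma~\ref{asym}.
\end{proof}

\begin{corollary}\label{six}
For every non-empty poset $\cP$ and every $k\ge6$, we have $\sat(n,k\cP)=O(n)$.
\end{corollary}

\begin{proof}
If $\cP$ is disconnected, then $k\cP$ has at least 12 components. If $\cP$ is connected, carry out the construction for $k\cP$ with $R=\cP$. There are at least four ordinary components, so a copy of $k\cP$ in $\cF_R$ would give $R\to_sR$ by Proposition~\ref{failure}. This is impossible by Lemma~\ref{asym}, and Proposition~\ref{blocking} applies.
\end{proof}

\section{Concluding remarks}

We have not tried to optimise the number 12. Two components are reserved for the second chain, and ten are used in the final count. The implied constant in Theorem~\ref{main} is very large, since it is exponential in the size of the hypergraph in Lemma~\ref{supports}.

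The method does need several components. The second chain keeps distant gadgets out of the family in Lemma~\ref{double}, and Lemma~\ref{centre} needs three unrelated pieces. Two components would therefore require a new idea, and the following case of Conjecture~\ref{conj} seems a natural next step.

\begin{conjecture}
Every poset $\cP$ satisfies $\sat(n,2\cP)=O(n)$.
\end{conjecture}

For connected posets our argument gives nothing. It tolerates many accidental copies of $R$, and only ensures that none of them extends to a copy of $\cP$. What Theorem~\ref{main} shows is that a poset with superlinear saturation number, if there is one, has at most 11 components.

\end{document}
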